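\documentclass[10pt]{amsart}
\usepackage[hmargin=1.2in,vmargin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\M}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\sA}{\mathsf A}
\newcommand{\sX}{\mathsf X}
\newcommand{\ang}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\div}{\operatorname{div}}

\title[Final states up to the energy-critical power]{The final state problem for the nonlinear Schr\"odinger equation up to the energy-critical power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

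\begin{abstract}
We study the defocusing nonlinear Schr\"odinger equation in any space dimension, with a time-dependent potential and a large, time-dependent, short-range perturbation of the metric. The power may be any real number above the Strauss exponent, up to and including the energy-critical one. For nontrapping metrics we solve the final state problem for large data in module regularity spaces of every order $k\ge1$ allowed by the smoothness of the nonlinearity, and we prove that the scattering map is a homeomorphism. In the range treated earlier by Hassell and Jia we also remove the nontrapping hypothesis. The main step is an energy-critical spacetime bound for variable coefficients, obtained by counting concentration bubbles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The equation and its final states}
The subject of this article is the defocusing equation
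\begin{equation}\label{eq:NLS}
(D_t+\Delta_{g(t)}+V)u=-|u|^{p-1}u,\qquad (t,z)\in\R\times\R^n,\quad D=-i\partial,
\end{equation}
where $\Delta_{g(t)}$ is the positive Laplacian of a metric $g(t)$. The flat positive Laplacian is written $\Delta$. The large time behaviour of $u$ is described by
\begin{equation}\label{eq:U}
U(t,\zeta)=(4\pi it)^{n/2}e^{-it|\zeta|^2}u(t,2t\zeta).
\end{equation}
The limits $f_\pm$ of $U(t)$ as $t\to\pm\infty$ are the \emph{final states}. In the final state problem one prescribes $f_+$ and looks for $u$.

Hassell and Jia \cite[Theorems 1.1 and 6.1]{HJ} solved this problem for large $f_+$ in module regularity spaces of order $k\ge2$. They assume that $n\le3$, that $p$ is odd with $p\ge1+4/n$ and $(n-2)(p-1)<4$, and that $g$ is nontrapping and flat outside a compact subset of spacetime. They raise three questions that we take up here: the energy-critical power, non-polynomial nonlinearities, and metrics that only decay.

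\subsection{Main results}
Let $\M_t$ be the set of operators
\[
\mathrm{Id},\qquad D_a,\qquad J_a=z_a-2tD_a,\qquad L_{ab}=z_aD_b-z_bD_a\qquad(D_a=D_{z_a}),
\]
and let $\M^k_t$ be the set of products of $k$ of them. We put
\[
\|v\|_{\W^{k,r}_t}=\sum_{A\in\M_t^k}\|Av\|_{L^r},\qquad \W^k_t=\W^{k,2}_t,\qquad \W^k=\W^k_0 .
\]
Up to equivalence of norms, $\W^k_t$ and $\W^k$ are the spaces $\W^k_{\M_t}$ and $\W^k_{\mathcal N}$ of \cite{HJ}. Let $\rho=(1+t^2+|z|^2)^{1/2}$, and let $S^{-\sigma}$ consist of the smooth functions with $\partial_{t,z}^\beta m=O(\rho^{-\sigma-|\beta|})$ for all $\beta$. Write $\alpha=n(p-1)/2$. Our hypotheses are as follows.

\begin{itemize}
\item[(P)] The power satisfies
\[
p>p_*(n):=\frac{n+2+\sqrt{n^2+12n+4}}{2n},\qquad (n-2)(p-1)\le4 .
\]
We call $p$ \emph{critical} if $(n-2)(p-1)=4$ and \emph{subcritical} otherwise. The order $k\ge1$ is an integer, and $k<p$ unless $p$ is an odd integer.
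\item[(G)] Each $g(t)$ is positive definite, and $g_{ab}-\delta_{ab}\in S^{-\sigma}$ for some $\sigma>1$.
\item[(V)] The potential may be complex. There are exponents $r_0=\infty$ and $r_j\in[2,\infty]$ with $r_j>n/j$, $1\le j\le k$, such that
\[
\omega(t):=\sum_{j=0}^k\ \sum_{Z_1,\dots,Z_j}\ang t^{-n/r_j}\|Z_1\cdots Z_jV(t)\|_{L^{r_j}}\in L^1(\R).
\]
Here each $Z_l$ is one of $\partial_a$, $t\partial_a$, $z_a\partial_b-z_b\partial_a$.
\end{itemize}
The Strauss exponent $p_*(n)$ lies between $1+2/n$ and $1+4/n$. We call $g$ \emph{nontrapping} if no $g(t)$ has a nonconstant geodesic contained in a compact set.

\begin{thm}\label{thm:main}
Let $n\ge1$, assume (P), (G) and (V), and let $g$ be nontrapping. For each $f_+\in\W^k$ there is a unique solution $u\in L^\infty_t\W^k_t$ of \eqref{eq:NLS} such that $U(t)\to f_+$ in $\W^k$ as $t\to+\infty$. (If $p$ is critical and $k=1$, uniqueness is among solutions that also lie in $L^{2(n+2)/(n-2)}(\R^{n+1})$.) Moreover:
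\begin{enumerate}
\item[(i)] $u\in C(\R;\W^k)$, $U(t)$ converges in $\W^k$ to some $f_-$ as $t\to-\infty$, and
\[
\sup_t\|u(t)\|_{\W^k_t}\le C(\|f_+\|_{\W^1})\|f_+\|_{\W^k}.
\]
\item[(ii)] The maps $f_+\mapsto u(0)$ and $f_+\mapsto f_-$ are homeomorphisms of $\W^k$ onto itself.
\item[(iii)] If $k\ge2$ and $\pm t\ge1$, then
\[
\|U(t)-f_\pm\|_{\W^{k-2}}\lesssim |t|^{-1}+|t|^{1-\sigma}+|t|^{1-\alpha}+\int_{\pm s\ge|t|}\omega(s)\,ds .
\]
\end{enumerate}
\end{thm}

Every metric on the line is nontrapping. In dimensions $2$ and $3$ we can dispense with the hypothesis on a range that includes the one in \cite{HJ}.

\begin{thm}\label{thm:trap}
Let $k\ge2$, and suppose that $n=2$, or that $n=3$ and $p\le3$. Then Theorem~\ref{thm:main} holds without the nontrapping hypothesis, with the constant in (i) depending on $\|f_+\|_{\W^2}$.
\end{thm}

\begin{rmk}
The potentials of \cite{HJ} satisfy (V) with $r_1=4$, $r_j=2$ for $j\ge2$, and $\omega\lesssim\ang t^{-1-n/2}$, by Sobolev embedding in $\zeta=z/2t$. So (iii) contains the rates of \cite{HJ}, and the regularity of $\partial_tu$ stated there can be read off from the equation. Every $V\in S^{-\sigma}$ with $\sigma>1$ also satisfies (V). Integrability in time cannot be dropped, since $V=\ang t^{-1}$ multiplies each solution by a divergent phase.
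\end{rmk}

\begin{rmk}
Among odd powers, (P) adds the pairs $(n,p)=(3,5)$ and $(4,3)$ to those of \cite{HJ}. The only odd pairs still excluded are $(1,3)$, where final states do not exist \cite{Bar}, and the energy-supercritical ones, for some of which smooth solutions blow up \cite{MRRS,BCGS}. Among real powers we do not reach the short-range interval $1+2/n<p\le p_*(n)$.
\end{rmk}

\subsection{Related literature}
For the flat metric and $V=0$, scattering in $\Sigma=H^1\cap\ang z^{-1}L^2$ goes back to Ginibre and Velo \cite{GV}, whose pseudoconformal law we use. It was extended down to the Strauss exponent in \cite{Tsu,CW,NO}. Below that exponent, asymptotic completeness in $\Sigma$ for large data appears to be open even in the flat case; see \cite{BGTV,BFGV} for recent work. The flat final state problem in weighted spaces on $\R^3$, including the quintic power, is studied in \cite{GSWY}. Small final states with module regularity are treated in \cite{GGH}.

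The flat energy-critical equation was solved by Bourgain \cite{Bou} for radial data in dimensions $3$ and $4$, and in general in \cite{CKSTT,RV,Vis}. We use these results as a black box. They have been transferred to other geometries, for example in \cite{IP,KVZ}, by profile decompositions, stability theory, and an `extinction lemma' which prevents a concentrated wave from refocusing. Our linear estimates rest on those of Tataru \cite{Tat} and Marzuola, Metcalfe and Tataru \cite{MMT}, which build on \cite{Doi,ST}. The treatment of trapping adapts the method of Burq, G\'erard and Tzvetkov \cite{BGT}.

\subsection{Links with the articles \cite{HJ} and \cite{Jao}}
From \cite{HJ} we take the function spaces and the idea of a Gagliardo--Nirenberg inequality for the module. That article controls the nonlinearity in $L^{p-1}_tL^\infty_z$. We place the module derivatives in Strichartz spaces, so $\W^k$ need not be an algebra.

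The closest energy-critical result known to us is due to Jao \cite{Jao}. He proved global well-posedness for $n=3$ and a time-independent nontrapping metric that is flat outside a ball, and scattering when the perturbation is also small. Proposition~\ref{prop:critical} below allows every $n\ge3$, time dependence and noncompact support. The mechanism behind our Lemma~\ref{lem:extinct} is that a concentrated wave contains a continuum of speeds. It appears in \cite{Jao}, where it is credited to Tataru. Our proof needs no parametrix. The nonlinear argument needs neither induction on energy nor a stability theorem; the latter is noted in \cite{Jao} as unavailable for variable coefficients when $n>6$.

\subsection{Outline of the proof and of the paper}
Section~\ref{sec:module} contains product estimates, and Section~\ref{sec:linear} proves global Strichartz estimates with module regularity. In Section~\ref{sec:contraction} we solve the equation near any time in $[-\infty,\infty]$ and reduce matters to bounding one spacetime norm. Section~\ref{sec:global} bounds this norm and proves Theorem~\ref{thm:main}, assuming the critical estimate on bounded time intervals.

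That estimate is proved in Section~\ref{sec:critical}. As in \cite{Bou}, a large spacetime norm forces many bubbles. The flat theory limits how many of them can occur at the same place, time and scale. The others can be traced back to orthogonal pieces of the initial data, so Bessel's inequality limits their number. Theorem~\ref{thm:trap} is proved in Section~\ref{sec:trap}.

\section{Module regularity spaces}\label{sec:module}

\subsection{Basic properties}
The elements of $\M_t$ span a Lie algebra and commute with $D_t+\Delta$. Thus $e^{-it\Delta}:\W^k\to\W^k_t$ is an isometry. The spaces $\W^k_t$ coincide as sets, with norms that are equivalent locally uniformly in $t$. The Fourier transform $\mathcal F$ is an automorphism of $\W^k$. Schwartz functions are dense in $\W^{k,r}_t$ for $r<\infty$, as one sees by applying cutoffs $\chi(\epsilon|z|)\chi(\epsilon|D|)$. We shall often use
\begin{equation}\label{eq:J}
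Jv=-2t\,e^{i|z|^2/4t}D\tilde v,\qquad \tilde v=e^{-i|z|^2/4t}v .
\end{equation}

\begin{lmm}\label{lem:sob}
Let $2\le r\le\infty$ and $\theta=n(1/2-1/r)\le j$, with $\theta<j$ if $r=\infty$. Then
\[
\|v\|_{L^r}\lesssim\ang t^{-\theta}\|v\|_{\W^j_t}.
\]
For $|t|\ge1$ only the norms $\|J^\beta v\|_{L^2}$, $|\beta|\le j$, are needed on the right.
\end{lmm}
\begin{proof}
Apply Sobolev's inequality to $v$ if $|t|\le1$, and to $\zeta\mapsto\tilde v(2t\zeta)$ if $|t|\ge1$.
\end{proof}

\begin{lmm}\label{lem:V}
Under (V), for $0\le j\le k$,
\[
\|Vv\|_{\W^j_t}\lesssim\omega\|v\|_{\W^j_t},\qquad \|V\|_{L^\infty}\le\omega,\qquad\|v\nabla V\|_{L^2}\lesssim\omega\|v\|_{H^1},
\]
and $\|tv\nabla V\|_{L^2}\lesssim\omega(\|v\|_{L^2}+\|Jv\|_{L^2})$ for $|t|\ge1$. The same holds for $V\in S^{-\sigma}$, with $\omega=\ang t^{-\sigma}$.
\end{lmm}
\begin{proof}
The commutator of an element of $\M_t$ with a function $m$ is a multiple of some $Zm$. By H\"older's inequality and Lemma~\ref{lem:sob} with $\theta=n/r_l$, we have $\|(Z_1\cdots Z_lV)v\|_{L^2}\lesssim\omega\|v\|_{\W^l_t}$. This gives the first estimate, and the case $l=1$ gives the one involving $J$. The $H^1$ estimate follows from $\|\nabla V\|_{L^{r_1}}\lesssim\ang t^{n/r_1-1}\omega\le\omega$ and Sobolev embedding. Finally, the fields $Z$ preserve $S^{-\sigma}$.
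\end{proof}

\subsection{A Gagliardo--Nirenberg inequality and the nonlinearity}
Write $F(v)=|v|^{p-1}v$.

\begin{prop}\label{prop:GN}
Let $1\le j\le k$, $2\le s\le\infty$ and $2\le r<\infty$, and define $1/s_l=(1-l/j)/s+l/(jr)$. Then, uniformly in $t$,
\begin{align}
\|v\|_{\W^{l,s_l}_t}&\lesssim\|v\|_{L^s}^{1-l/j}\|v\|_{\W^{j,r}_t}^{l/j},\qquad 0\le l\le j,\label{eq:GN}\\
\|F(v)\|_{\W^{j,\varrho}_t}&\lesssim\|v\|_{L^s}^{p-1}\|v\|_{\W^{j,r}_t},\qquad \frac1\varrho=\frac{p-1}s+\frac1r\le1.\label{eq:moser}
\end{align}
\end{prop}
\begin{proof}
It suffices to treat Schwartz $v$. For $A\in\M_t$, the skew-adjoint operator $\sA=iA$ generates a group of maps $v\mapsto e^{i\vartheta}v\circ\Phi$, with $\vartheta$ real and $\Phi$ a rigid motion. These maps commute with $v\mapsto|v|^{\beta}v$ for every $\beta\ge0$, so $\sA$ obeys the chain rule on such functions. For $2\le m<\infty$, integration by parts therefore gives
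\[
\int|\sA w|^m\le(m-1)\int|w||\sA w|^{m-2}|\sA^2w| .
\]
Let $a_l$ be the left side of \eqref{eq:GN}. Taking $m=s_l$ and using H\"older's inequality, we get $a_l^2\lesssim a_{l-1}a_{l+1}$ for $0<l<j$. This implies \eqref{eq:GN}.

Differentiating the composition of $j$ of these groups gives
\begin{equation}\label{eq:chain}
\sA_1\cdots\sA_jF(v)=\sum F^{(l)}(v)(\sA_{I_1}v,\dots,\sA_{I_l}v).
\end{equation}
The sum is over partitions $\{I_1,\dots,I_l\}$ of $\{1,\dots,j\}$, $\sA_I$ is the ordered product, and $F^{(l)}$ is the real derivative. By (P), either $|F^{(l)}(v)|\lesssim|v|^{p-l}$ with $l\le p$, or $F^{(l)}=0$. So each nonzero term has $L^\varrho$ norm $\lesssim a_0^{p-l}\prod_ia_{|I_i|}\lesssim a_0^{p-1}a_j$.
\end{proof}

\subsection{Removing the Riemannian density}
Let $\mu=(\det g)^{1/4}$ and $H=D_ag^{ab}D_b$, with summation over repeated indices. Then
\[
\mu(D_t+\Delta_g)\mu^{-1}=D_t+H-\mu^{-1}\big((D_t+H)\mu\big),
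\]
and the last term is a function in $S^{-1-\sigma}$. We absorb it into $V$, adding $\ang t^{-1-\sigma}$ to $\omega$. From now on we use only the conclusions of Lemma~\ref{lem:V}. Multiplication by $\mu^{\pm1}$ differs from the identity on $\W^k_t$ by $O(\ang t^{-\sigma})$. Replacing $u$ by $\mu u$, it is therefore enough to prove the theorems for
\begin{equation}\label{eq:NLS2}
(D_t+H)u=-G[u],\qquad G[u]=Vu+\kappa F(u),
\end{equation}
where $\kappa>0$ is any function with $\kappa-1\in S^{-\sigma}$. We write $\gamma^{ab}=g^{ab}-\delta^{ab}\in S^{-\sigma}$.

\section{Strichartz estimates with module regularity}\label{sec:linear}

Until Section~\ref{sec:trap}, $g$ is nontrapping. A pair $(q,r)$ is admissible if $2/q+n/r=n/2$, $q\ge2$ and $2\le r<\infty$. Fix $\nu$ with $1/2<\nu<(1+\sigma)/4$, so that $2\nu<\sigma$. On a time interval $I$ define
\[
\|u\|_{X}=\|\ang t^{-\nu}\ang z^{-\nu}u\|_{L^2H^{1/2}},\qquad \|G\|_{X'}=\|\ang t^{\nu}\ang z^{\nu}G\|_{L^2H^{-1/2}},
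\]
\[
\cS^0=L^\infty L^2\cap L^qL^r\cap X,\qquad \cD^0=L^1L^2+L^{q'}L^{r'}+X'.
\]
Let $\|u\|_{\cS^j}=\sum_{A\in\M^j_t}\|Au\|_{\cS^0}$ and $\|u\|_{\cS^j_\nabla}=\sum_{|\beta|\le j}\|D^\beta u\|_{\cS^0}$. Define $\cD^j$ and $\cD^j_\nabla$ in the same way.

\begin{lmm}\label{lem:base}
For every admissible pair, uniformly in $I$ and $t_0\in I$,
\[
\|u\|_{\cS^0(I)}\lesssim\|u(t_0)\|_{L^2}+\|(D_t+H)u\|_{\cD^0(I)} .
\]
\end{lmm}
\begin{proof}
Put
\[
\mathfrak a=\sum_{l\ge0}\ \sup_{t,\ \ang z\sim2^l}\Big(\ang z^2(|\partial_z^2\gamma|+|\partial_t\gamma|)+\ang z|\partial_z\gamma|+|\gamma|\Big),
\]
which is finite because $\sigma>1$. We quote two results. If $\mathfrak a$ is small, then for any two admissible pairs
\[
\|u\|_{L^{q_1}L^{r_1}\cap X_*}\lesssim\|u(t_0)\|_{L^2}+\|(D_t+H)u\|_{L^{q_2'}L^{r_2'}+X_*'}
\]
by \cite{Tat}, where $X_*$ is the local smoothing space defined there. Suppose instead that $\mathfrak a<\infty$ and that geodesic segments in any fixed ball have length bounded uniformly in $t$. Then the same estimate holds with $\|u\|_{L^2_{t,z}(|z|\le R)}$ added on the right, for some $R$ \cite[Section 1.2]{MMT}.

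The $X_*$ norm dominates $\|\ang z^{-\nu}u\|_{L^2H^{1/2}}$ at frequencies $\ge1$. Since $\ang t^{-\nu}\in L^2$, it follows that $X_*\cap L^\infty L^2\subset X$ and $X'\subset X'_*+L^1L^2$.

Let $\chi$ be a cutoff equal to $1$ on $[0,1/2]$ and $0$ on $[1,\infty)$, and define $g_T$ by
\begin{equation}\label{eq:gT}
g_T^{ab}=\delta^{ab}+(1-\chi(\rho/T))\gamma^{ab}.
\end{equation}
This metric equals $g$ where $\rho\ge T$, and has $\mathfrak a\lesssim T^{1-\sigma}\log T$. For large $T$, the function $|z|^2$ is uniformly convex along its unit speed geodesics, so it is nontrapping. The first result now proves the lemma for $|t|\ge T$. For $|t|\le T$ the bound on geodesic segments follows from nontrapping by compactness. So the second result applies, and its extra term is absorbed on short intervals.
\end{proof}

\begin{prop}\label{prop:lin}
For every $j\ge0$, uniformly in $I$ and $t_0\in I$,
\begin{align}
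\|u\|_{\cS^j_\nabla(I)}&\lesssim\|u(t_0)\|_{H^j}+\|(D_t+H)u\|_{\cD^j_\nabla(I)},\label{eq:linH}\\
\|u\|_{\cS^j(I)}&\lesssim\|u(t_0)\|_{\W^j_{t_0}}+\|(D_t+H)u\|_{\cD^j(I)}.\label{eq:linW}
\end{align}
\end{prop}
\begin{proof}
By density we may take the data and the forcing term to be Schwartz in $z$. The usual energy estimates then show that $u(t)$ is Schwartz. It suffices to treat separately $I\subset[-T,T]$ and $I\subset\{|t|\ge T\}$, for one large $T$. Let $\mathcal R$ be the class of operators $\sum_{|\beta|\le2}m_\beta D^\beta$ with $m_\beta\in S^{-\sigma}$. It contains $H-\Delta$ and is stable under commutators with $\M_t$.

\emph{Bounded times.} Let $\Lambda_j$ be the pseudodifferential operator with symbol $(1+g^{ab}\xi_a\xi_b)^{j/2}$. This symbol Poisson commutes with that of $H$, so $[D_t+H,\Lambda_j]$ has order $j$. Operators of order zero are bounded on $\cS^0$ and $\cD^0$. Apply Lemma~\ref{lem:base} to $u$ and $\Lambda_ju$, and use ellipticity. This gives \eqref{eq:linH} with an error $|I|\|u\|_{L^\infty H^j}$, which is absorbed on short intervals.

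Next let $A$ be a product of $l\le j$ of the operators $z_a$, $L_{ab}$. We have $[H,L_{ab}]\in\mathcal R$, while $[H,z_a]$ is of first order with coefficients in $S^0$. So $[H,A]$ is a sum of terms $RA'$, where $A'$ is a shorter product and $R$ is of one of these two types. Since $\sigma>2\nu$,
\[
\|RA'u\|_{\cD_\nabla^{j-l}}\lesssim\|A'u\|_{\cS_\nabla^{j-l+1}} .
\]
Applying \eqref{eq:linH} to $Au$ and inducting on $l$, we bound $\|Au\|_{\cS^{j-l}_\nabla}$ by the right side of \eqref{eq:linW}. The operators $D^\beta A$ with $|\beta|+l\le j$ span $\M^j_t$, so \eqref{eq:linW} follows.

\emph{Large times.} For $A\in\M_t^j$, the commutator $[D_t+H,A]=[H-\Delta,A]$ is a sum of terms $RA'$ with $R\in\mathcal R$ and $A'\in\M^{j-1}_t$. For $m\in S^{-\sigma}$ write
\[
mD_aD_b=\frac m{2t}(z_bD_a-i\delta_{ab})-\frac m{2t}D_aJ_b .
\]
The first term, and the lower order terms of $R$, are elements of $\M_t$ multiplied by functions of size $O(|t|^{-\sigma})$. The operator $(m/t)D_a$ maps $X$ to $X'$ with norm $O(T^{4\nu-1-\sigma})$. Hence
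\[
\|RA'u\|_{\cD^0}\lesssim(T^{1-\sigma}+T^{4\nu-1-\sigma})\|u\|_{\cS^j}.
\]
For large $T$ this is absorbed after applying Lemma~\ref{lem:base} to $Au$, which proves \eqref{eq:linW}. The proof of \eqref{eq:linH} is the same, because $[H,D^\beta]$ has order $|\beta|+1$ and coefficients in $S^{-1-\sigma}$.
\end{proof}

Let $S(t,s)$ be the unitary propagator of $D_t+H$.

\begin{coro}\label{cor:wave}
As $t\to\pm\infty$, the operators $\Omega(t)=e^{it\Delta}S(t,0)$ converge strongly on $\W^j$ to automorphisms $\Omega_\pm$, and $\Omega(t)^{-1}\to\Omega_\pm^{-1}$ strongly.
\end{coro}
\begin{proof}
By \eqref{eq:linW}, $\Omega(t)^{\pm1}$ are uniformly bounded on every $\W^j$. Their time derivatives are $O(\ang t^{-\sigma})$ as maps $\W^{j+2}\to\W^j$, since $H-\Delta\in\mathcal R$. The claim follows by density.
\end{proof}

\section{The contraction mapping scheme}\label{sec:contraction}

\subsection{The integral equation}
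We now fix the admissible pair $(q,r)$, and a space $Y=L^{\tilde q}_tL^{\tilde r}_z$, as follows:
\begin{align*}
&\text{$p$ subcritical:}&& r=\tilde r=p+1,\quad \frac2q=\frac\alpha{p+1},\quad \tilde q=\frac{(p-1)(p+1)}{p+1-\alpha};\\
&\text{$p$ critical:}&& q=r=\frac{2(n+2)}n,\quad \tilde q=\tilde r=\frac{2(n+2)}{n-2}.
\end{align*}
In both cases $2<q<\infty$, $(p-1)/\tilde q=1-2/q$ and $(p-1)/\tilde r=1-2/r$. By Lemma~\ref{lem:V} and \eqref{eq:moser}, for $0\le j\le k$,
\begin{align}
\|G[u]\|_{\cD^j(I)}&\lesssim\|\omega\|_{L^1(I)}\|u\|_{L^\infty\W^j_t}+\|u\|_{Y(I)}^{p-1}\|u\|_{L^q\W^{j,r}_t},\label{eq:G}\\
\|G[u]-G[v]\|_{\cD^0(I)}&\lesssim\big(\|\omega\|_{L^1(I)}+\|u\|_{Y(I)}^{p-1}+\|v\|_{Y(I)}^{p-1}\big)\|u-v\|_{L^\infty L^2\cap L^qL^r}.\label{eq:Gdiff}
\end{align}
For $j=1$, \eqref{eq:G} also holds with $\cD^1_\nabla$, $H^1$ and $W^{1,r}$ in place of the module spaces.

In the subcritical case,
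\begin{equation}\label{eq:strauss}
\min(2,\alpha)\,\tilde q>p+1 .
\end{equation}
For $\alpha\le2$ this says $\alpha p>p+1$, which is the condition $p>p_*(n)$. For $\alpha\ge2$ it is automatic. By Lemma~\ref{lem:sob},
\begin{equation}\label{eq:Ysub}
\|u\|_{Y(I)}\lesssim\|\ang t^{-\alpha/(p+1)}\|_{L^{\tilde q}(I)}\|u\|_{L^\infty\W^1_t},
\end{equation}
and the first factor is finite for $I=\R$.

In the critical case we use Hedberg's argument \cite{Hed}. Let $P_N$, $N\in2^{\mathbb Z}$, be Littlewood--Paley projections, and let $\mathbf M$ be the maximal operator. Then $|P_Nu|\lesssim N^{-1}\mathbf M\nabla u$. Summing over $N$ gives
\[
\sum_N\min\big(\eta N^{(n-2)/2},|P_Nu|\big)\lesssim\eta^{2/n}(\mathbf M\nabla u)^{(n-2)/n}
\]
for every $\eta>0$, and hence
\begin{equation}\label{eq:hed}
\Big\|\sum_N\min\big(\eta N^{(n-2)/2},|P_Nu|\big)\Big\|_Y\lesssim\eta^{2/n}\|\nabla u\|_{L^r_{t,z}}^{(n-2)/n}.
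\end{equation}
Bernstein's inequality gives $|P_Nu|\lesssim N^{(n-2)/2}\|u\|_{L^{p+1}}$. Therefore
\begin{equation}\label{eq:Ycrit}
\|u\|_{Y(I)}\lesssim\|u\|_{L^\infty L^{p+1}}^{2/n}\|\nabla u\|_{L^r_{t,z}}^{(n-2)/n},\qquad\|u(t)\|_{L^{p+1}}\lesssim\ang t^{-1}\|u(t)\|_{\W^1_t}.
\end{equation}

For $t_0\in[-\infty,\infty]$ and $\phi\in\W^k$ we consider
\begin{equation}\label{eq:int}
u(t)=S(t,0)\phi-i\int_{t_0}^tS(t,s)G[u](s)\,ds .
\end{equation}
If $G[u]\in\cD^k(I)$, then \eqref{eq:linW} shows that the integral converges. It also shows that $S(0,t)u(t)$ extends continuously, with values in $\W^k$, to the closure of $I$ in $[-\infty,\infty]$. We call this function the \emph{profile} of $u$. Its value at $t_0$ is $\phi$.

\subsection{The contraction mapping argument}

\begin{prop}\label{prop:local}
(i) Equation \eqref{eq:int} has a solution $u\in\cS^k(I)$ on a neighbourhood $I$ of $t_0$. If $t_0=\pm\infty$, then $I$ depends only on $\|\phi\|_{\W^1}$, and $\|u\|_{Y(I)}\le1$.

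(ii) On any interval there is at most one solution in $L^\infty L^2\cap L^qL^r\cap Y$.

(iii) Suppose that a solution on $I$ lies in $\cS^k$ on compact subintervals, and that $\|u\|_{Y(I)}\le A$. Then $\|u\|_{\cS^j(I)}\le C(A)\|\phi\|_{\W^j}$ for $j\le k$, and $G[u]\in\cD^k(I)$.
\end{prop}
\begin{proof}
(i) Assume $\phi\neq0$. Let $K_j=C\|\phi\|_{\W^j}$ be the bound for $S(t,0)\phi$ in $\cS^j(\R)$. For $0<\delta\le K_1$ consider
\[
\mathcal B=\big\{u:\ \|u\|_{\cS^1(I)}\le2K_1,\ \|u\|_{\cS^k(I)}\le2K_k,\ \|u\|_{L^q\W^{1,r}_t}\le2\delta\big\}.
\]
This set is complete for the metric of $L^\infty L^2\cap L^qL^r$. Fix a small $\epsilon>0$. We arrange that
\[
\|S(t,0)\phi\|_{L^q(I;\W^{1,r}_t)}\le\delta,\qquad K_1\|\omega\|_{L^1(I)}\le\epsilon\delta,\qquad \|u\|_{Y(I)}^{p-1}\le\epsilon\ \text{ on }\mathcal B .
\]
By \eqref{eq:Ysub} and \eqref{eq:Ycrit} this is possible. If $t_0$ is finite, choose $\delta$ small and then $I$ short. If $t_0=\pm\infty$, take $\delta=K_1$ and $I=\{\pm t\ge T(K_1)\}$. Then \eqref{eq:linW}, \eqref{eq:G} and \eqref{eq:Gdiff} show that the right side of \eqref{eq:int} is a contraction of $\mathcal B$.

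For (ii) and (iii), divide the interval into finitely many pieces on which $\|\omega\|_{L^1}$ and the $Y$ norms are small. Then apply \eqref{eq:Gdiff}, respectively \eqref{eq:G}, on each piece.
\end{proof}

\subsection{Convergence}

\begin{prop}\label{prop:conv}
Let $u\in\cS^k$ solve \eqref{eq:NLS2} near $t=\pm\infty$, with profile $\phi_\pm$ there. Then $U(t)\to f_\pm=\mathcal F\Omega_\pm\phi_\pm$ in $\W^k$, and the estimate in Theorem~\ref{thm:main}(iii) holds.
\end{prop}
\begin{proof}
The formula for the free propagator gives
\begin{equation}\label{eq:dollard}
U(t)=\mathcal F\,e^{i|z|^2/4t}\,e^{it\Delta}u(t).
\end{equation}
By Corollary~\ref{cor:wave}, $e^{it\Delta}u(t)\to\Omega_\pm\phi_\pm$ in $\W^k$. For $|t|\ge1$ the factors $e^{i|z|^2/4t}$ are uniformly bounded on each $\W^j$. They differ from the identity by $O(|t|^{-1})$ as maps $\W^{j+2}\to\W^j$. So they tend strongly to the identity, and $U(t)\to f_\pm$.

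Now let $k\ge2$. By (P) we have $n(1/2-1/2p)=\alpha/p\le2$. Lemma~\ref{lem:sob}, and \eqref{eq:moser} with $s=r=2p$, give $\|F(u)\|_{\W^{k-2}_t}\lesssim|t|^{-\alpha}$. Hence
\[
\|\partial_t(e^{it\Delta}u)\|_{\W^{k-2}}=\|(H-\Delta)u+G[u]\|_{\W^{k-2}_t}\lesssim|t|^{-\sigma}+\omega(t)+|t|^{-\alpha}.
\]
Integrate this and use \eqref{eq:dollard}.
\end{proof}

\section{Global properties}\label{sec:global}

\subsection{A priori estimates}
Let $u$ be a solution that lies in $\cS^1$ on compact intervals. The computations below are justified by approximation, in the spirit of \cite{Oz}, as follows.

On a compact interval $\cS^1\subset L^{2p}_{t,z}$. In the critical case this is \eqref{eq:Ycrit}. In the subcritical case it follows from
\[
\|u\|_{L^{2p}}^{2p}\lesssim\|u\|_{W^{1,r}}^{4/q}\|u\|_{L^r}^{2p-4/q}
\]
and $4/q\le q$. Approximate $Vu$ in $L^1\W^1$, $\kappa F(u)$ in $L^{q'}\W^{1,r'}\cap L^2_{t,z}$, and the initial value in $\W^1$, by functions that are Schwartz in $z$. By \eqref{eq:linW}, the corresponding Schwartz solutions $u_l$ of the linear equation converge to $u$ in $\cS^1$. Then $F(u_l)\to F(u)$ in $L^{q'}\W^{1,r'}\cap L^2_{t,z}\cap L^\infty L^{(p+1)/p}$. This allows passage to the limit in the time-integrated identities below.

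Define
\[
E=E_{\rm kin}+E_{\rm pot},\qquad E_{\rm kin}(u)=\frac12\ang{Hu,u},\qquad E_{\rm pot}(u)=\frac1{p+1}\int\kappa|u|^{p+1}.
\]

\begin{lmm}\label{lem:energy}
The norm $\|u(t)\|_{H^1}$ is bounded on the interval of existence, in terms of its value at any one time.
\end{lmm}
\begin{proof}
We have $|\partial_t\|u\|_{L^2}^2|\le2\omega\|u\|_{L^2}^2$ and
\[
\frac{dE}{dt}=\frac12\ang{(\partial_tH)u,u}+\frac1{p+1}\int(\partial_t\kappa)|u|^{p+1}+\Re\ang{Hu+\kappa F(u),-iVu}.
\]
By Lemma~\ref{lem:V} this is $O\big((\ang t^{-1-\sigma}+\omega)(E+\|u\|_{L^2}^2)\big)$. Apply Gronwall's inequality.
\end{proof}

\begin{lmm}\label{lem:pc}
If $u$ exists on $[1,\infty)$, then $\|u(t)\|_{L^{p+1}}^{p+1}\le C(\|u(1)\|_{\W^1})\,t^{-\min(2,\alpha)}$ there. The corresponding statement holds for $t\le-1$.
\end{lmm}
\begin{proof}
The function $\tilde u=e^{-i|z|^2/4t}u$ satisfies
\[
\partial_t\tilde u=-i(H\tilde u+\kappa F(\tilde u))-(\sX+\tfrac12\div\sX)\tilde u-i(V+W)\tilde u,
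\]
where $\sX=t^{-1}g^{ab}z_a\partial_b$ and $W=\gamma^{ab}z_az_b/4t^2$. By (G),
\[
\partial_b\sX^c=t^{-1}\delta_b^c+O(t^{-1-\sigma}),\qquad |\sX g|+|\sX\kappa|+|\nabla\div\sX|+|\nabla W|\lesssim t^{-1-\sigma}.
\]
Evaluate the energies at $\tilde u$, and put $\mathcal E=E(\tilde u)+t^{-2}$. The mass is bounded, so $t^{-1}\|\nabla\tilde u\|_{L^2}\|\tilde u\|_{L^2}\lesssim\mathcal E$. Integration by parts gives
\begin{align*}
\Re\ang{H\tilde u,(\sX+\tfrac12\div\sX)\tilde u}
&=\Re\int\big(g^{ab}\partial_b\sX^c-\tfrac12\sX g^{ac}\big)\partial_a\tilde u\,\overline{\partial_c\tilde u}
+\tfrac12g^{ab}(\partial_b\div\sX)\,\partial_a\tilde u\,\overline{\tilde u}\\
&=\frac2tE_{\rm kin}+O(t^{-\sigma}\mathcal E),\\
\Re\ang{\kappa F(\tilde u),(\sX+\tfrac12\div\sX)\tilde u}
&=\int\Big(\frac{p-1}2\kappa\div\sX-\sX\kappa\Big)\frac{|u|^{p+1}}{p+1}=\frac\alpha tE_{\rm pot}+O(t^{-\sigma}\mathcal E).
\end{align*}
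Since $W$ is real, it contributes to $\mathcal E'$ only through $\nabla W$. That contribution is $O(t^{-\sigma}\mathcal E)$, as are those of $\partial_tg$ and $\partial_t\kappa$. By Lemma~\ref{lem:V} and \eqref{eq:J}, the contribution of $V$ is $O(\omega\mathcal E)$. Thus
\[
\mathcal E'\le\big(-\min(2,\alpha)t^{-1}+Ct^{-\sigma}+C\omega\big)\mathcal E,
\]
and the bound follows. For negative times, consider $\overline{u(-t)}$.
\end{proof}

The remaining a priori estimate is proved in Section~\ref{sec:critical}.

\begin{prop}\label{prop:critical}
Let $p$ be critical. For all $T,E_0>0$ there is a constant $C$ such that every solution $u\in\cS^1(I)$ on an interval $I\subset[-T,T]$ with $\|u\|_{L^\infty H^1}\le E_0$ satisfies $\|u\|_{Y(I)}\le C$.
\end{prop}

\subsection{Global solutions}

\begin{prop}\label{prop:global}
For $t_0\in\{-\infty,0,\infty\}$ and $\phi\in\W^k$, the solution of \eqref{eq:int} is global, and $\|u\|_{Y(\R)}\le C(\|\phi\|_{\W^1})$.
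\end{prop}
\begin{proof}
All constants below depend only on $\|\phi\|_{\W^1}$. By Proposition~\ref{prop:local}, the $\W^1$ norm of $u$ is controlled at some controlled finite time. So Lemma~\ref{lem:energy} bounds the $H^1$ norm on the maximal interval of existence. The $Y$ norm is then bounded on the intersection of that interval with any $[-T,T]$. This follows from Sobolev embedding if $p$ is subcritical, and from Proposition~\ref{prop:critical} if $p$ is critical. By Proposition~\ref{prop:local}(iii) the profile has a limit at any finite endpoint, and by part (i) the solution continues past it. Hence $u$ is global, with $\|u(\pm1)\|_{\W^1}$ controlled.

If $p$ is subcritical, Lemma~\ref{lem:pc} and \eqref{eq:strauss} finish the proof. Let $p$ be critical, and let $I=[T,T']$ with $T$ large. As long as $\|u\|_{Y(I)}$ is below a small constant, \eqref{eq:linH} and \eqref{eq:G} give $\|\nabla u\|_{L^r(I\times\R^n)}\le C$. Then \eqref{eq:Ycrit} and Lemma~\ref{lem:pc} give $\|u\|_{Y(I)}\le CT^{-4/(n(p+1))}$. For $T$ large enough, a continuity argument extends this bound to $T'=\infty$. Negative times are treated in the same way.
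\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
Solve \eqref{eq:int} with $t_0=\infty$ and $\phi=\Omega_+^{-1}\mathcal F^{-1}f_+$. Existence, (i) and (iii) follow from Propositions~\ref{prop:global}, \ref{prop:local}(iii) and \ref{prop:conv}.

By Lemma~\ref{lem:sob}, any $u\in L^\infty_t\W^k_t$ lies in $L^qL^r$. It also lies in $Y$, unless $p$ is critical and $k=1$, in which case this was assumed. If such a solution has final state $f_+$, then \eqref{eq:dollard} and Corollary~\ref{cor:wave} show that it solves \eqref{eq:int} with the same $\phi$. Uniqueness follows from Proposition~\ref{prop:local}(ii).

By Proposition~\ref{prop:global} and uniqueness, the profiles at $-\infty$, $0$ and $\infty$ determine one another bijectively. To prove (ii), let $\phi_l\to\phi$ in $\W^k$ at one of these times. The solutions $u_l$ are bounded in $\cS^k(\R)\cap Y(\R)$. For each $l$, divide $\R$ into a bounded number of intervals on which $\|\omega\|_{L^1}$ and the $Y$ norms of $u_l$ and $u$ are small. Then \eqref{eq:Gdiff} gives $u_l\to u$ in $\cS^0$.

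For $\sA=\sA_1\cdots\sA_j$, \eqref{eq:chain} gives
\[
\sA(F(u_l)-F(u))=F'(u_l)\sA(u_l-u)+(F'(u_l)-F'(u))\sA u+e_l,
\]
where $e_l$ is the difference of the terms involving $F^{(m)}$, $m\ge2$. The first term is absorbed on each interval. The second tends to zero in $L^{q'}L^{r'}$. Indeed, $F'(u_l)\to F'(u)$ locally in measure and boundedly in $L^{\tilde q/(p-1)}L^{\tilde r/(p-1)}$, and $\sA u$ can be approximated in $L^qL^r$ by bounded functions of compact support.

For $j=1$ there is no $e_l$. So $u_l\to u$ in $\cS^1$, and hence in $Y$. By \eqref{eq:GN}, the module derivatives of order less than $k$ then converge in the norms used to prove \eqref{eq:moser}. Thus $e_l\to0$ in $L^{q'}L^{r'}$ for $j=k$. It follows that $u_l\to u$ in $\cS^k$ and $G[u_l]\to G[u]$ in $\cD^k$. So the profiles converge in $\W^k$ at every time in $[-\infty,\infty]$. \qed

\section{The energy-critical estimate}\label{sec:critical}

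In this section $n\ge3$, $p$ is critical, and all times lie in a fixed bounded interval.

\subsection{Bubbles}
For a triple $(t',z',\lambda)$, let $Q$ denote the cylinder $\{|t-t'|\le\lambda^2,\ |z-z'|\le\lambda\}$.

\begin{lmm}\label{lem:bubbles}
Given $\epsilon,E_0,B>0$ there are $c,M>0$ with the following property. Let $u$ be a solution on a compact interval $I$, with
\[
\|u\|_{L^\infty H^1}\le E_0,\qquad\|\nabla u\|_{L^r(I\times\R^n)}\le B,\qquad\|\omega\|_{L^1(I)}\le c.
\]
Then there are at most $M$ triples $(t_l,z_l,\lambda_l)$, with $\lambda_l$ dyadic, such that:
\begin{enumerate}
\item[(a)] $t_l$ lies in a subinterval of $I$ of length $c\lambda_l^2$, on which $|P_{1/\lambda_l}u(t,z_l)|\ge c\lambda_l^{-(n-2)/2}$;
\item[(b)] $|u|\le M\sum_l\lambda_l^{-(n-2)/2}1_{Q_l}+e$ on $I\times\R^n$, where $\|e\|_{Y(I)}\le\epsilon$.
\end{enumerate}
\end{lmm}
\begin{proof}
Let $N_0$ be the largest dyadic number with $|I|N_0^2\le\delta$. By Bernstein's inequality, $\|P_{\le N_0}u\|_Y\lesssim\delta^{1/\tilde q}E_0$. For $N>N_0$ put
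\[
f_N=N^{-(n-2)/2}P_Nu,\qquad \mathcal O_N=\{(t,z)\in I\times\R^n:|f_N|>\eta\}.
\]
By \eqref{eq:hed}, the function $e=|P_{\le N_0}u|+\sum_{N>N_0}1_{\mathcal O_N^c}|P_Nu|$ has norm at most $\epsilon$ in $Y$, once $\delta$ and $\eta$ are small.

Bernstein's inequality and the equation give $|f_N|\lesssim E_0$ and
\[
|f_N(t,z)-f_N(t',z')|\le C(E_0)\big(N|z-z'|+N^2|t-t'|+\|\omega\|_{L^1(I)}\big).
\]
Choose a maximal subset of $\mathcal O_N$ that is $N^{-1}$-separated for the distance $\max(|z-z'|,|t-t'|^{1/2})$. Assign to each of its points the scale $\lambda=N^{-1}$. The cylinders cover $\mathcal O_N$, which gives (b). Since $|I|>\delta N^{-2}$, the continuity estimate gives (a) for small $c$. It also shows that $|f_N|>\eta/2$ on disjoint subsets of $I\times\R^n$ of measure $\gtrsim N^{-n-2}$, one for each chosen point. Finally, as $r\ge2$,
\[
\sum_NN^{n+2}\iint|f_N|^r=\sum_N\|NP_Nu\|_{L^r_{t,z}}^r\lesssim B^r .
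\]
This bounds the total number of points.
\end{proof}

\subsection{Concentrated linear waves do not refocus}
A \emph{frame} is a sequence $(t_j,z_j,h_j)$ with $h_j\to0$. Two frames are \emph{equivalent} if
\[
\frac{h_j}{h_j'}+\frac{h_j'}{h_j}+\frac{|t_j-t_j'|}{h_j^2}+\frac{|z_j-z_j'|}{h_j}
\]
is bounded, and \emph{orthogonal} if it tends to infinity. We pass to subsequences freely. In particular, we assume that $g(t_j,z_j)\to g_0$ and $\kappa(t_j,z_j)\to\kappa_0$. Put $H_0=g_0^{ab}D_aD_b$.

For a Schwartz function $\psi$, the \emph{wave of shape $\psi$} in this frame is
\[
w_j(t)=S(t,t_j)\big[h_j^{-n/2}\psi((\cdot-z_j)/h_j)\big].
\]
By \eqref{eq:linH} we have $\|w_j\|_{\cS^l_\nabla}\lesssim h_j^{-l}$. Interpolating the $X$ bounds for $l=0$ and $l=1$ gives
\begin{equation}\label{eq:smooth}
\iint\ang z^{-\sigma}|\nabla w_j|^2\,dz\,dt\lesssim h_j^{-1}.
\end{equation}
Moreover, locally uniformly in $s$,
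\begin{equation}\label{eq:window}
h_j^{n/2}w_j(t_j+h_j^2s,z_j+h_j\,\cdot)\to e^{-isH_0}\psi\quad\text{in }H^1 .
\end{equation}
Indeed, Duhamel's formula gives convergence in $L^2$, and the left side is bounded in $H^2$.

\begin{lmm}\label{lem:extinct}
Let $(t_j',z_j',\lambda_j)$ be orthogonal to $(t_j,z_j,h_j)$, with $t_j'-t_j\to0$. Suppose that $\lambda_j\lesssim h_j$ or that $\lambda_j^2\lesssim|t_j'-t_j|$. Then
\[
\|h_j\nabla w_j(t_j')\|_{L^2(B(z_j',\lambda_j))}\to0 .
\]
\end{lmm}
\begin{proof}
It suffices to prove this along a subsequence of any given subsequence. We often omit the index $j$. Put $\tau=t_j'-t_j$. By time reversal we may assume $\tau\ge0$.

If $\lambda/h\to0$, Hardy's inequality bounds the norm by $C\lambda h\|\nabla^2w\|_{L^2}\lesssim\lambda/h$. If $\lambda\sim h$ and $\tau\lesssim h^2$, then $|z_j'-z_j|/h\to\infty$, and \eqref{eq:window} applies. In the remaining case the length $\ell=\tau/h$ satisfies $h=o(\ell)$ and $\lambda=o(\ell)$. Enlarging $\lambda$, we assume also that $h=o(\lambda)$. An integration by parts, using $\|h^2\nabla^2w\|_{L^2}\lesssim1$, reduces the claim to
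\begin{equation}\label{eq:mass}
\|w(t_j')\|_{L^2(B(z_j',2\lambda))}\to0 .
\end{equation}
Write $x=z-z_j$. Since $|\partial_t\|xw\|_{L^2}|\lesssim\|\nabla w\|_{L^2}$, we have $\|xw\|_{L^2}\lesssim\ell$ on $[t_j,t_j']$. So \eqref{eq:mass} is clear if $|z_j'-z_j|/\ell\to\infty$, and we may assume $(z_j'-z_j)/\ell\to y_1\in\R^n$. Put $d=1+|z_j|$ and fix $\epsilon>0$.

\emph{Case 1: $\ell\lesssim d$.} Put $\hbar=h/\ell\to0$ and $\tilde w(s,y)=\ell^{n/2}w(t_j+\tau s,z_j+\ell y)$. Then
\[
\partial_s\tilde w=-i\hbar\,D_ag_j^{ab}D_b\tilde w,\qquad \tilde w(0,y)=\hbar^{-n/2}\psi(y/\hbar),
\]
where $g_j(s,y)=g(t_j+\tau s,z_j+\ell y)$. If $\ell$ is bounded, then $g_j$ converges in $C^\infty_{\rm loc}$, uniformly in $s\in[0,1]$, to a complete metric $g_\infty(y)$. If $\ell\to\infty$, then $g_j$ converges to the flat metric away from at most one point, $y_0=-\lim z_j/\ell$, and $y_0\ne0$.

Let $\Phi_s$ be the Hamilton flow of $g_\infty^{ab}\eta_a\eta_b$. Consider the set of $\eta$ for which $\Phi_1(0,\eta)$ lies over $y_1$. It is closed. It meets each ray from the origin in a discrete set, because a nonconstant geodesic is an immersed curve. So it has measure zero. The $\eta$ whose trajectories meet $y_0$ lie on a single ray. Hence there is a compact set $K$, avoiding both sets, with $(2\pi)^{-n}\int_{K^c}|\mathcal F\psi|^2<\epsilon$.

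Choose $a_0\in C_c^\infty(T^*\R^n;[0,1])$ equal to $1$ on $\{0\}\times K$ and supported close to this set. We may arrange that $a_s=a_0\circ\Phi_{-s}$ vanishes over a neighbourhood of $y_0$ for $0\le s\le1$, and that $a_1$ vanishes over a neighbourhood of $y_1$. Let $A_s$ be the semiclassical Weyl quantization of $a_s$, multiplied on both sides by a compactly supported cutoff that vanishes near $y_0$ and equals $1$ near the projections of the supports. The symbol calculus \cite[Chapter 4]{Zw} gives
\[
\frac d{ds}\ang{A_s\tilde w,\tilde w}=O\Big(\hbar+\big\|\mathrm{Op}_\hbar\{(g_j^{ab}-g_\infty^{ab})\eta_a\eta_b,a_s\}\big\|_{L^2\to L^2}\Big)=o(1).
\]
At $s=0$, $\ang{A_0\tilde w,\tilde w}\to(2\pi)^{-n}\int a_0(0,\eta)|\mathcal F\psi|^2\ge\|\psi\|_{L^2}^2-\epsilon$. Take a cutoff $\chi(y)\ge0$, equal to $1$ near $y_1$, with $\chi+a_1\le1$. The sharp G\aa rding inequality and conservation of the $L^2$ norm give $\int\chi|\tilde w(1)|^2\le\epsilon+o(1)$. This proves \eqref{eq:mass}.

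\emph{Case 2: $d=o(\ell)$.} Put
\[
m_0=\|xw\|_{L^2}^2,\qquad m_1=\Re\ang{x\cdot Dw,w},\qquad m_2=\ang{Hw,w}.
\]
We have $|x||\gamma|\lesssim d$ and $|x\cdot\nabla\gamma|\lesssim d\ang z^{-\sigma}$. Therefore
\[
m_0'=4m_1+O(d/h),\qquad m_1'=2m_2+O\Big(d\int\ang z^{-\sigma}|\nabla w|^2\Big),\qquad m_2'=O(h^{-2}).
\]
At time $t_j$, $m_0=O(h^2)$ and $m_1=O(1)$. Integrating and using \eqref{eq:smooth}, we find at time $t_j'$ that
\[
m_0-4\tau m_1+4\tau^2m_2=O(\tau\ell^2+d\ell+h^2)=o(\ell^2).
\]
The left side differs by $O(d\ell)$ from $\int g^{ab}(xw-2\tau Dw)_a\overline{(xw-2\tau Dw)_b}$. Hence
\[
\|(hD-x/2\ell)w(t_j')\|_{L^2}\to0 .
\]
Let $\chi_j\ge0$ be a cutoff to $B(z_j',4\lambda)$ that equals $1$ on $B(z_j',2\lambda)$. Put $\varphi=\chi_jw(t_j')$ and $\eta_1=y_1/2$. Since $h=o(\lambda)$ and $\lambda=o(\ell)$, we get $(hD-\eta_1)\varphi\to0$ in $L^2$. If $\eta_1\ne0$, the support of $\varphi$ tends to infinity, where $g$ tends to the flat metric. So, whether or not $\eta_1=0$, we have $g^{ab}hD_b\varphi=\eta_1^a\varphi+o(1)$ in $L^2$. Consequently
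\begin{equation}\label{eq:quasi}
\ang{(h^2H(t_j')-|\eta_1|^2)f,\varphi}\to0\quad\text{whenever }\|f\|_{L^2}+\|h\nabla f\|_{L^2}\lesssim1 .
\end{equation}

The level sets of the symbol of $H_0$ have measure zero. So there is a Schwartz function $\psi_1$ with $\|\psi-(H_0-|\eta_1|^2)\psi_1\|_{L^2}<\epsilon$. Let $f$ be the wave of shape $\psi_1$. Applying $D_t+H$ to $(h^2H-|\eta_1|^2)f$ gives $-ih^2(\partial_tH)f$, which is bounded in $L^2$. As $\tau\to0$, it follows that $(h^2H-|\eta_1|^2)f$ is within $\epsilon+o(1)$ of $w$ in $L^2$ at time $t_j'$, just as it is at time $t_j$. By \eqref{eq:quasi},
\[
\int\chi_j|w(t_j')|^2=\ang{w(t_j'),\varphi}\le\epsilon\|\psi\|_{L^2}+o(1).
\]
This proves \eqref{eq:mass}.
\end{proof}

\begin{coro}\label{cor:morrey}
Let $(t_j',z_j',\lambda_j)$ be any frame orthogonal to $(t_j,z_j,h_j)$, with $t_j'-t_j\to0$. Then
\[
\lambda_j^{-2}\int_{|t-t_j'|\le\lambda_j^2}\|h_j\nabla w_j(t)\|_{L^2(B(z_j',\lambda_j))}\,dt\to0 .
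\]
\end{coro}
\begin{proof}
We may assume that $(t_j'-t_j)/\lambda_j^2$ converges in $[-\infty,\infty]$. Then Lemma~\ref{lem:extinct} applies at the times $t_j'+s\lambda_j^2$ for all $s\in[-1,1]$, with at most one exception. Use dominated convergence.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:critical}}
We use the following theorem of \cite{CKSTT,RV,Vis}. For $n\ge3$, every solution $v\in C(I;\dot H^1)\cap Y(I)$ of $(D_t+\Delta)v=-F(v)$ with $\|\nabla v\|_{L^\infty L^2}\le E_0$ satisfies $\|v\|_{Y(I)}\le C(E_0)$. By a linear change of variables, this applies uniformly to
\begin{equation}\label{eq:flat}
(D_t+H_0)v=-\kappa_0F(v),
\end{equation}
since $g_0$ and $\kappa_0$ range over compact sets.

Suppose the proposition is false. By the pigeonhole principle there are solutions $u_j$ on compact intervals $I_j$, with $\|u_j\|_{L^\infty H^1}\le E_0$, $|I_j|\to0$ and $\|u_j\|_{Y(I_j)}\to\infty$. In particular $\|\omega\|_{L^1(I_j)}\to0$.

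Fix a small constant $\eta$ and any integer $K$. After shrinking $I_j$, we may assume that it is the union of $K$ consecutive intervals, on each of which $\|u_j\|_Y=\eta$. By \eqref{eq:linH} and \eqref{eq:G}, $\|u_j\|_{\cS^1_\nabla}\lesssim E_0$ on each of them. We shall show that $K$ is bounded in terms of $E_0$, which is a contradiction. Below, constants written $c(E_0)$ or $C(E_0)$ do not depend on $K$.

Apply Lemma~\ref{lem:bubbles} on each of the $K$ intervals, with $\epsilon=\eta/2$. By (b) the resulting family is not empty, and we select one triple from it. This gives $K$ frames, each satisfying (a) with $c=c(E_0)$. Along a subsequence, any two of them are equivalent or orthogonal. We bound first the size of each equivalence class and then the number of classes.

\emph{Step 1: each class has at most $C(E_0)$ members.} Let $(t_j,z_j,h_j)$ represent a class, and put
\[
v_j(s,y)=h_j^{(n-2)/2}u_j(t_j+h_j^2s,z_j+h_jy).
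\]
The intervals $(I_j-t_j)/h_j^2$ converge to a closed interval $\tilde I$, which has positive length by (a). The functions $v_j$ are bounded in $L^\infty\dot H^1\cap Y$, and $\nabla v_j$ is bounded in $L^r_{s,y}$. In the rescaled equation the coefficients converge locally uniformly to $g_0$ and $\kappa_0$, and the potential tends to zero in $L^1L^\infty$.

By the Rellich and Arzel\`a--Ascoli theorems, a subsequence converges in $L^2_{\rm loc}$, locally uniformly in $s$, to a solution $v$ of \eqref{eq:flat} on $\tilde I$. Moreover $v_j(s_j)\rightharpoonup v(s)$ in $\dot H^1$ whenever $s_j\to s$. Since $\nabla F(v)\in L^{r'}_{s,y}$, the flat Strichartz estimates show that $v\in C(\tilde I;\dot H^1)$. Hence $\|v\|_{Y(\tilde I)}\le C(E_0)$.

By (a), each member of the class yields a number $\lambda>0$ and a subinterval of $\tilde I$ of length $c\lambda^2$, on which $\|P_{1/\lambda}v(s)\|_{L^\infty}\ge c\lambda^{-(n-2)/2}$. By Bernstein's inequality, $\|v\|_Y\ge c(E_0)$ on this subinterval. Different members give subintervals with disjoint interiors. So there are at most $C(E_0)$ members.

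\emph{Step 2: each class is detected at the initial time.} Write $B_t(f,f')=\int g^{ab}(t)\partial_af\,\overline{\partial_bf'}$, and let $B_*$ be the corresponding form for $g_0$. By the flat Strichartz estimates and the bound on $\|v\|_Y$, the limit
\[
v_-=\lim_{s\downarrow\inf\tilde I}e^{isH_0}v(s)
\]
exists in $\dot H^1$, and $\|\nabla v\|_{L^\infty L^2}\le C(E_0)\|\nabla v_-\|_{L^2}$. By (a), $\|\nabla v(0)\|_{L^2}\ge c(E_0)$. We may therefore choose a Schwartz function $\psi$ with
\[
B_*(\psi,\psi)=1,\qquad |B_*(v_-,\psi)|\ge4c_1,\qquad c_1=c(E_0)>0 .
\]
Let $w_j$ be the wave of shape $\psi$. Put $\Gamma_j(t)=B_t(u_j(t),h_jw_j(t))$ and $t_j^-=\min I_j$. We claim that, along a subsequence,
\begin{equation}\label{eq:detect}
|\Gamma_j(t_j^-)|\ge c_1 .
\end{equation}

By \eqref{eq:window}, $\Gamma_j(t_j+h_j^2s_j)\to B_*(e^{isH_0}v(s),\psi)$ whenever $s_j\to s\in\tilde I$. This proves \eqref{eq:detect} if $\tilde I$ is bounded below. Suppose it is not. Then for each sufficiently large $R$ we have $|\Gamma_j(t_j-Rh_j^2)|\ge3c_1$ for large $j$.

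Since $H(t)$ is symmetric for $B_t$, the terms containing $H$ cancel in $\Gamma_j'$. The terms containing $\partial_tg$ and $V$ are $O(1+\omega)$. Thus
\begin{equation}\label{eq:duh}
|\Gamma_j(t_j-Rh_j^2)-\Gamma_j(t_j^-)|\le o(1)+C\int_{t_j^-}^{t_j-Rh_j^2}\!\!\int|u_j|^{p-1}\big(|u_j|+|\nabla u_j|\big)|h_j\nabla w_j|\,dz\,dt .
\end{equation}
The last two factors in the integral are bounded in $L^\infty L^2\cap L^r_{t,z}$, with bounds depending on $K$ and $\psi$.

Now apply Lemma~\ref{lem:bubbles} on the whole of $I_j$, with a small $\epsilon$. Since $(p-1)(n-2)/2=2$, it gives
\[
|u_j|^{p-1}\le C_\epsilon\sum_l\lambda_l^{-2}1_{Q_l}+Ce^{p-1},
\]
with a bounded number of cylinders. By H\"older's inequality, the term $e^{p-1}$ contributes at most $C(E_0,K,\psi)\epsilon^{p-1}$ to \eqref{eq:duh}. Fix $\epsilon$ so that this is less than $c_1$.

Along a subsequence, each cylinder defines a frame that is equivalent or orthogonal to $(t_j,z_j,h_j)$. If $R$ is large, the equivalent ones lie in $\{t>t_j-Rh_j^2\}$ and contribute nothing. Each orthogonal one contributes $o(1)$, by the Cauchy--Schwarz inequality in $z$ and Corollary~\ref{cor:morrey}. This proves \eqref{eq:detect}.

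\emph{Step 3: there are at most $C(E_0)$ classes.} Let $w_j$ and $w_j'$ be the waves attached to two classes, possibly the same, labelled so that $h_j'\lesssim h_j$. The time derivative of $B_t(h_jw_j,h_j'w_j')$ comes only from $\partial_tg$, so it is bounded. This quantity therefore varies by $o(1)$ on $I_j$, and we may evaluate it at $t_j'$.

If the classes coincide, it tends to $1$. If they differ, it tends to $0$. Indeed, the $L^2$ norm of $h_j'\nabla w_j'(t_j')$ outside $B(z_j',Rh_j')$ is uniformly small for large $R$. The $L^2$ norm of $h_j\nabla w_j(t_j')$ inside this ball tends to zero by Lemma~\ref{lem:extinct}.

So the functions $h_jw_j(t_j^-)$, one for each class, are asymptotically orthonormal for $B_{t_j^-}$. By \eqref{eq:detect} and Bessel's inequality, the number of classes is at most $CE_0^2/c_1^2$. Together with Step 1, this gives $K\le C(E_0)$. \qed

\section{Metrics with trapping}\label{sec:trap}

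We now prove Theorem~\ref{thm:trap}. Fix a large $T$. The metric $g_T$ of \eqref{eq:gT} is nontrapping and agrees with $g$ for $|t|\ge T$ and for $|z|\ge T$. Theorem~\ref{thm:main}, applied to \eqref{eq:NLS2} with $g_T$, takes care of the regions $\pm t\ge T$, and the maps $f_\pm\mapsto u(\pm T)$ are homeomorphisms of $\W^k$. It remains to solve the initial value problem on $[-T,T]$ in $\W^k$, with bounds and continuous dependence. All times below lie in this interval.

\subsection{The linear flow}

\begin{lmm}\label{lem:traplin}
The propagator $S(t,s)$ is uniformly bounded on $\W^j$ for each $j$.
\end{lmm}
\begin{proof}
Let $u(t)=S(t,s)u(s)$, with Schwartz data. Commuting with $\Lambda_j$ gives $\|u\|_{L^\infty H^j}\lesssim\|u(s)\|_{H^j}$; this does not use nontrapping. So $f=\Lambda_{j-1/2}u$ and $(D_t+H)f$ are both bounded in $L^\infty H^{1/2}$ by $C\|u(s)\|_{H^j}$.

Let $R\ge T$. Let $\Psi(z)$ be the radial function that vanishes for $|z|\le R$ and has radial derivative $\varphi=e^{-1/(|z|-R)}$ for $|z|>R$. Its flat Hessian is at least $|z|^{-2}\varphi$, and the Christoffel symbols of $g$ are $O(|z|^{-1-\sigma})$. So $\mathrm{Hess}_g\Psi\gtrsim|z|^{-2}\varphi$ if $R$ is large.

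The operator $A=i[H,\Psi]$ is of first order, and its coefficients are bounded together with their derivatives. Also $i[H,A]=D_aq^{ab}D_b+q_0$, where $q_0$ is bounded and $q^{ab}$ is $4\,\mathrm{Hess}_g\Psi$ with raised indices. Integrating $\frac d{dt}\ang{Af,f}$ gives
\[
\iint|z|^{-2}\varphi|\nabla f|^2\lesssim\|u(s)\|_{H^j}^2 .
\]
By ellipticity, $\|\chi_1u\|_{L^2H^{j+1/2}}\lesssim\|u(s)\|_{H^j}$ for each $\chi_1\in C_c^\infty(\{|z|>R\})$.

Let $\chi_0$ vanish for $|z|\le R+1$ and equal $1$ for $|z|\ge R+2$. Then $\chi_0u$ solves the equation for $g_T$ with forcing term $[H,\chi_0]u$. We have just bounded this term in $\cD^j$. So \eqref{eq:linW} controls $\chi_0u$ in $L^\infty\W^j$. The compactly supported function $(1-\chi_0)u$ is controlled by the $H^j$ bound.
\end{proof}

Since $n\le3$ and $k\ge2$, we have $\W^k\subset L^\infty$. Lemma~\ref{lem:traplin}, and \eqref{eq:moser} with $s=\infty$ and $r=2$, now give local existence and uniqueness in $C_t\W^k$, by contraction in the $L^\infty L^2$ metric. They also give
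\begin{equation}\label{eq:gronwall}
\|u\|_{L^\infty(I;\W^j)}\le C\|u(t_0)\|_{\W^j}\exp\Big(C\int_I\|u\|_{L^\infty}^{p-1}dt\Big),\qquad j\le k,\quad t_0\in I .
\end{equation}
For solutions that are bounded in $\W^k$, convergence of the data implies convergence in $L^\infty L^2$, and hence uniform convergence. Continuous dependence in $\W^k$ then follows from \eqref{eq:chain} and \eqref{eq:GN}, as in Section~\ref{sec:proof}. Lemma~\ref{lem:energy} still bounds the $H^1$ norm. It remains to bound the integral in \eqref{eq:gronwall}.

\subsection{The nonlinear flow}
We follow \cite{BGT}. For any admissible pair $(q,r)$ and any interval $J$,
\begin{equation}\label{eq:semi}
\|v\|_{L^qL^r(J)}\lesssim\min_{t\in J}\|v(t)\|_{L^2}+\|v\|_{L^1(J;H^1)}+\|(D_t+H)v\|_{(L^1L^2+L^{q'}L^{r'})(J)} .
\end{equation}
To see this, cover $[-T,T]\times\R^n$ by $\{|z|>T\}$ and finitely many small spacetime balls. On the first set $g=g_T$. On a ball of radius $\delta$, $g$ agrees with a metric $g'$ that is constant outside the doubled ball and has bounded first derivatives, uniformly in $\delta$. For small $\delta$, the squared distance from the centre in the constant metric is convex along the geodesics of $g'$. So $g'$ is nontrapping, and it satisfies (G) after a linear change of variables. Now apply Lemma~\ref{lem:base} to the pieces of a partition of unity. The commutators are bounded by $\|v\|_{L^1H^1}$.

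Constants below depend on the $H^1$ bound for $u$. For dyadic $N\ge1$ put
\[
d_N(t)=\|P_Nu\|_{H^1}+\|[H,P_N]u\|_{L^2}.
\]
The operators $[H,\sum_N\pm P_N]$ are of first order, uniformly in the signs. Averaging over the signs gives $\sum_Nd_N^2\lesssim1$. We apply \eqref{eq:semi} to $P_Nu$ on intervals $J$ of length about $1/N$. By Lemma~\ref{lem:V}, $\|P_N(Vu)\|_{L^1L^2(J)}\lesssim N^{-1}\|\omega\|_{L^1(J)}$.

Let $n=2$, and take $q=\max(p-1,4)$. Since $F(u)$ is bounded in $L^2$, we get $\|P_Nu\|_{L^qL^r(J)}\lesssim N^{-1}$. Summing over $O(N)$ intervals and using Bernstein's inequality,
\[
\|P_Nu\|_{L^qL^\infty}\lesssim N^{2/r+1/q-1}=N^{-1/q}.
\]
This is summable in $N$, so the integral in \eqref{eq:gronwall} is bounded.

Let $n=3$ and $p\le3$. Then $\|\kappa F(u)\|_{W^{1,6/5}}\lesssim\|u\|_{L^{3(p-1)}}^{p-1}\|u\|_{H^1}\lesssim1$. With $(q,r)=(2,6)$ we obtain
\[
\|P_Nu\|_{L^2L^6(J)}\lesssim N^{-1/2}\|d_N\|_{L^2(J)}+N^{-1}\big(\|\omega\|_{L^1(J)}+|J|^{1/2}\big).
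\]
Let $I$ be a compact interval of existence with $|I|\le1$, and let $N\ge1/|I|$. Square, sum over a partition of $I$ into such intervals $J$, and use Bernstein's inequality. This gives
\[
\|P_Nu\|_{L^2(I;L^\infty)}\lesssim\|d_N\|_{L^2(I)}+N^{-1/2}.
\]
Put $\mathcal K=2+\|u\|_{L^\infty(I;\W^2)}$. By Bernstein's inequality, the frequencies $N\le1/|I|$ and $N\ge\mathcal K^2$ contribute $O(1)$ to $\|u\|_{L^2(I;L^\infty)}$. There are $O(\log\mathcal K)$ other frequencies. The Cauchy--Schwarz inequality therefore gives
\[
\int_I\|u\|_{L^\infty}^{p-1}dt\le|I|+\int_I\|u\|_{L^\infty}^2dt\lesssim1+|I|\log\mathcal K .
\]
By \eqref{eq:gronwall}, $\mathcal K\le C(2+\|u(t_0)\|_{\W^2})\mathcal K^{C|I|}$. This bounds $\mathcal K$, and hence the integral, when $|I|\le1/2C$. That length depends only on the $H^1$ bound, so finitely many steps cover $[-T,T]$. This completes the proof of Theorem~\ref{thm:trap}. \qed

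\section{Conclusion}

We end with three problems that the present methods leave open.

$\bullet$ One would like to replace $p_*(n)$ by the short-range threshold $1+2/n$. Condition \eqref{eq:strauss} fails for $p\le p_*(n)$, so Lemma~\ref{lem:pc} no longer controls the $Y$ norm. The flat results \cite{CW,NO} suggest that the endpoint $p=p_*(n)$ can be included. Smaller powers seem to need a new a priori estimate.

$\bullet$ We do not know whether trapping can be allowed when $n=3$ and $p>3$, or when $n\ge4$. The argument of Section~\ref{sec:trap} is already borderline at $(n,p)=(3,3)$.

$\bullet$ Hypotheses (G) and (V) require decay in time. They do not cover time-independent perturbations, so the question of scattering for large static metrics, raised in \cite{Jao}, is not settled here.

\end{document}
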